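# A short proof of the Celentano–Montanari theorem on correlation adjusted debiasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano and Montanari proved that their correlation adjusted debiased (CAD) estimator of a regression coefficient is consistent even when neither nuisance regression is. Their proof passes through an exact joint description of the two regressions. We give a short direct proof under the same assumptions, based on two instances of Stein's formula whose errors are bounded by a change of variables. The proof also gives more: the error has the parametric order $n^{-1/2}$, with a Gaussian tail.

## 1. The theorem

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\#$ for cardinality.

**Model.** The matrix $X\in\mathbb R^{N\times p}$ has independent $N(0,\Sigma)$ rows. The matrix $\Xi=(\xi_1,\xi_2)\in\mathbb R^{N\times2}$ is standard Gaussian and independent of $X$. Let
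$$w=X\gamma+\kappa\xi_1,\qquad y=w\beta+X\theta+\sigma\xi_2 .$$
The target is $\beta$. Put
$$y_1=w,\quad y_2=y,\quad \theta_1=\gamma,\quad\theta_2=\theta+\beta\gamma,\quad s_1=(\kappa,0)^\top,\quad s_2=(\kappa\beta,\sigma)^\top .$$
Then $y_k=X\theta_k+\Xi s_k$ for $k=1,2$. The noise covariance is $S_{kl}=\langle s_k,s_l\rangle$, and $\beta=S_{12}/S_{11}$.

Fix sets of rows $I_1,I_2$, with arbitrary overlap. Let $n_k=\#I_k$, $n_{kl}=\#(I_k\cap I_l)$ and $n=\min(n_1,n_2)$. Let $P_J$ be the coordinate projection onto a set of rows $J$, and let $P_k=P_{I_k}$.

**Estimator.** Let $\hat\theta_k$ minimize $\frac1{2n_k}|P_k(y_k-Xb)|^2+\Omega_k(b)$ over $b$. Each regression may use any of three methods.

| method | penalty $\Omega_k(b)$ | degrees of freedom $d_k$ |
|---|---|---|
| least squares | $0$ | $p$ |
| ridge | $\frac{\mu_k}2 b^\top b$, where $\mu_k=\lambda_k\sqrt{p/n_k}$ | $\operatorname{tr}[(X^\top P_kX+\mu_kn_kI)^{-1}X^\top P_kX]$ |
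| Lasso | $\lambda_k\lVert b\rVert_1/\sqrt{n_k}$ | $\#\operatorname{supp}\hat\theta_k$ |

Define the residuals and their adjusted versions by
$$\rho_k=y_k-X\hat\theta_k,\qquad u_k=P_k\rho_k,\qquad a_k=\frac{u_k}{n_k-d_k},\qquad r_k=\rho_k+d_ka_k .$$
The debiased fit is $\hat\theta_k+\Sigma^{-1}X^\top a_k$. For $k,l,m\in\{1,2\}$ set
$$\chi_{kl}=1+\frac{n_{kl}(p-d_k-d_l)}{n_kn_l},\qquad
\hat S^{(m)}_{kl}=\chi_{kl}\,\frac{r_k^\top P_mr_l}{n_m}-a_k^\top X\Sigma^{-1}X^\top a_l .\tag{1}$$
This is the noise covariance estimator of [CM, Section 6]. The CAD estimator is
$$\hat\beta_{\rm cad}=\hat S^{(2)}_{12}\big/\hat S^{(1)}_{11}.$$
If a denominator vanishes, we count the error as infinite.

**Assumptions.** These are A1 and A2 of [CM], with the fixed positive constants left unnamed.

**A1.** The eigenvalues of $\Sigma$, and $\kappa$ and $\sigma$, lie in $[c,C]$. Also $|\beta|\le C$.

**A2.** For each $k$, the condition for the method used holds.

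- *Least squares:* $n_k\ge(1+c)p$.
- *Ridge:* $|\theta_k|\le C$, $n_k\ge cp$ and $0\le\lambda_k\le C$. Either $n_k\ge(1+c)p$ or $\lambda_k\ge c$.
- *Lasso:* $n_k/p$ and $\lambda_k$ lie in $[c,C]$. There are $\bar\theta\in\mathbb R^p$ and $x\in\{-1,0,1\}^p$ with $\|\theta_k-\bar\theta\|_1\le C\sqrt p$, $|x|^2\ge cp$, and $x_j=\operatorname{sign}\bar\theta_j$ whenever $\bar\theta_j\ne0$. Moreover, put $\Phi(v)=\langle x,v\rangle+\sum_{j:x_j=0}|v_j|$ and let $g\sim N(0,I_p)$. Then every Borel map $\psi:\mathbb R^p\to\mathbb R^p$ satisfies
$$\mathbb E|\psi(g)|^2\le1,\quad \mathbb E\,\Phi(\Sigma^{-1/2}\psi(g))\le0\quad\Longrightarrow\quad\mathbb E\langle g,\psi(g)\rangle\le(1-c)\sqrt{n_k}.\tag{2}$$

From now on $c$, $C$ and the constants in $O(\cdot)$ depend only on the constants in A1 and A2, and may change from line to line. In every case $p\le Cn$.

**Theorem 1.** *Under A1 and A2, for $0<t\le\sqrt n$,*
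$$\mathbb P\Big(|\hat\beta_{\rm cad}-\beta|+\max_{k,l,m}|\hat S^{(m)}_{kl}-S_{kl}|>\frac t{\sqrt n}\Big)\le Ce^{-ct^2}.$$

## 2. Earlier work and what is new

The main theorem of Celentano and Montanari [CM, Theorem 2.1] states that, under A1 and A2, there are $c_0,C_0>0$ with
$$\mathbb P\Big(|\hat\beta_{\rm cad}-\beta|>\sqrt{p^{1-c_0}/n}\Big)\le C_0/p^2 .\tag{3}$$
Their Theorem 6.4 bounds $\|\hat S^{(m)}-S\|_F$ by $C\epsilon\sqrt{p/n}$ outside probability $C(\epsilon)e^{-c(\epsilon)p}$. There $c(\epsilon)$ is bounded below by a constant times an unspecified power of $\epsilon$.

Theorem 1 contains both results. Taking $t^2=\min(p^{1-c_0},n)$ gives (3) for **every** $c_0\in(0,1)$. Taking $t=\epsilon\sqrt p$ gives their Theorem 6.4 with probability bound $Ce^{-c\epsilon^2p}$.

To my knowledge, the original proof is the only previous proof of (3) under A1 and A2. It constructs and bounds the solution of a matrix fixed-point equation. It then characterizes the first regression by the convex Gaussian min-max theorem, and the second by a conditional version of that theorem. It also uses a smoothed $\ell_1$ penalty, the Lasso theory of [CMW], and an anisotropic local law. We use none of these. We bypass, and do not reprove, the joint distributional characterization [CM, Theorem 6.2].

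Stein's formula gives the rate $n^{-1/2}$ in several related problems, and our approach belongs to that line of work, which builds on [BZ].

- Bellec [B1] estimates the noise variance of one regression. For the Lasso with $p>n$, he requires small sparsity and a large tuning parameter.
- Tan, Romon and Bellec [TRB] estimate the noise covariance of regressions on a common sample, and note the connection with CAD. They assume strong convexity, or that at most $(1-c)n/2$ variables are selected.
- Bellec, Du, Koriyama, Patil and Tan [BDKPT] estimate the risk of ensembles fitted on overlapping samples, for one response and strongly convex penalties.

These results bound low-order moments. They do not give the tail in (3), and they do not cover the Lasso under (2).

Besides the sharper bound, our contribution is a short route to the full theorem. It has three parts.

1. We bound the error in Stein's formula by changing variables *on the good event only* (Section 3). This gives Gaussian tails without extending or differentiating the Lasso across its kinks. The change of variables is the classical one behind Ramer's formula [R, UZ].
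2. We append the noise to the design matrix. Two Stein identities then give (1) for all three methods and all overlaps (Sections 4 and 5). Derivative formulas and identities of this kind appear in [B1, BS, BDKPT].
3. We prove that the Lasso is Lipschitz in the design on an event of exponentially high probability, throughout the range (2) (Section 6). The first two steps adapt Bellec's arguments in [B2] to approximate sparsity and exponential tails. The use of nearly active coordinates comes from [BM, CMW], where they are counted through exact asymptotics. We count them with a union bound.

Apart from elementary Gaussian facts, the only probabilistic input is the following classical result [G, DS]. It is how the width assumption (2) enters.

**Gordon's bounds.** *Let $G$ be a standard Gaussian $n\times p$ matrix. Let $\mathcal V$ be a nonempty closed subset of the unit sphere, and let $\omega=\mathbb E\max_{v\in\mathcal V}\langle g,v\rangle$. For $t\geq 0$, each of*
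$$\|G\|\le\sqrt n+\sqrt p+t,\qquad \min_{v\in\mathcal V}|Gv|\ge\sqrt{n-1}-\omega-t$$
*holds with probability at least $1-e^{-t^2/2}$.*

## 3. Stein's formula on a set

Let $\mathcal E$ be a Borel subset of a Euclidean space. A map $F$ on $\mathcal E$ is *piecewise smooth* if $\mathcal E$ is partitioned into finitely many Borel pieces, and on each piece $F$ is given by a formula that is $C^1$ on an open set containing that piece. On each piece, $DF$ denotes the derivative of the formula.

Call a piecewise smooth map *$K$-tame* if it is $(K/\sqrt n)$-Lipschitz on $\mathcal E$ and satisfies
$$|F|\le K,\qquad\|DF\|\le K/\sqrt n,\qquad\|DF\|_F\le K .$$
We say *tame* when $K\le C$. Matrices are regarded as vectors with the Frobenius norm.

**Lemma 2.** *Let $z$ be standard Gaussian, and let $F$ be a $K$-tame vector field on $\mathcal E$. For $0<t\le\sqrt n/2$,*
$$\mathbb P\big(z\in\mathcal E,\ |\langle z,F\rangle-\operatorname{tr}DF|>3Kt\big)\le2e^{-t^2}.$$

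*Proof.* We may take $K=1$. Since $tF$ is $\frac12$-Lipschitz, the map $z\mapsto z-tF(z)$ is injective on $\mathcal E$. Let $\varphi$ be the Gaussian density. Changing variables on each piece and summing gives
$$1\ge\int_{\mathcal E}\varphi(z-tF)\,|\det(I-tDF)|\,dz
=\mathbb E\Big[\mathbf 1_{\mathcal E}\,e^{t\langle z,F\rangle-t^2|F|^2/2}\,|\det(I-tDF)|\Big].$$
If $\|M\|\le\frac12$, then $|\operatorname{tr}M^j|\le2^{2-j}\|M\|_F^2$ for $j\ge2$. Therefore
$$\log\det(I-M)=-\sum_{j\ge1}\frac{\operatorname{tr}M^j}j\ge-\operatorname{tr}M-\|M\|_F^2 .$$
Taking $M=tDF$ gives $\mathbb E\big[\mathbf 1_{\mathcal E}\,e^{t(\langle z,F\rangle-\operatorname{tr}DF)}\big]\le e^{3t^2/2}$. Apply Markov's inequality, and repeat with $-F$. ∎

## 4. Two identities

Let $Z=(X\Sigma^{-1/2},\Xi)$. This is a standard Gaussian $N\times(p+2)$ matrix, and we regard every random quantity as a function of it. Put
$$B=\begin{pmatrix}\Sigma^{1/2}\\0\end{pmatrix}\in\mathbb R^{(p+2)\times p},\qquad
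h_k=\begin{pmatrix}\Sigma^{1/2}(\theta_k-\hat\theta_k)\\ s_k\end{pmatrix}.$$
Then $X=ZB$ and $\rho_k=Zh_k$.

To treat all methods together, call $\hat\theta_k$ a *fit* if it minimizes
$$\tfrac12|P_k(y_k-Xb)|^2+\lambda\sqrt{n_k}\,\|b\|_1+\tfrac{\mu n_k}2|b-b_0|^2 .$$
Here $\lambda,\mu\ge0$ and $b_0$ are deterministic and may depend on $k$. If the minimizer is not unique, fix any Borel choice as a function of the data $(P_kX,P_ky_k)$. The optimality condition is
$$X^\top u_k=B^\top Z^\top P_kZh_k=\lambda\sqrt{n_k}\,q+\mu n_k(\hat\theta_k-b_0),\tag{4}$$
where $q$ is a subgradient of $\|\cdot\|_1$ at $\hat\theta_k$.

Let $T$ be the support of $\hat\theta_k$ if $\lambda>0$, and let $T=\{1,\dots,p\}$ if $\lambda=0$. A subscript $T$ on a matrix selects columns. Put $H_k=X_T^\top P_kX_T+\mu n_kI$.

**Definition.** The fit is *stable* on a Borel set $\mathcal E$ if, for all $Z,Z'\in\mathcal E$,
$$\|P_kZ\|\le C\sqrt{n_k},\qquad|h_k|\le C,\qquad H_k\succeq cn_kI,\qquad|h_k(Z)-h_k(Z')|\le\frac{C\|Z-Z'\|}{\sqrt{n_k}} .$$

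**Proposition 3.** *Under A1 and A2, each $\hat\theta_k$ is stable on a set of probability at least $1-Ce^{-cn_k}$.*

We prove this in Section 6. For the rest of this section, let $\mathcal E$ be any set on which the two fits are stable.

**Derivatives.** Define
$$A_k=B_TH_k^{-1}B_T^\top,\qquad V_k=I-ZA_kZ^\top P_k,\qquad d_k=\operatorname{tr}(A_kZ^\top P_kZ),$$
with $A_k=0$ if $T$ is empty. Since $d_k=\operatorname{tr}(H_k^{-1}X_T^\top P_kX_T)$, this agrees with the table in Section 1, and $0\le d_k\le\min(p,n_k)$. On $\mathcal E$ we have
$$\|A_k\|\le C/n_k,\qquad0\le\operatorname{tr}A_k\le C,\qquad\|P_kV_k\|\le C,\qquad\operatorname{tr}(P_kV_k)=n_k-d_k .$$

Partition $\mathcal E$ by the sign patterns of the fits. On each piece, the rows $T$ of (4) form a linear system for $\hat\theta_{k,T}$ with matrix $H_k$. So $h_k$ is given there by a rational function of $Z$, smooth wherever $H_k$ is invertible. Differentiating this system gives
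$$\partial h_k=-A_k\,\partial(Z^\top P_kZ)\,h_k .$$
Write $\partial_{ij}=\partial/\partial Z_{ij}$, and let $e_i\in\mathbb R^N$ and $e_j\in\mathbb R^{p+2}$ be coordinate vectors. Then
$$\partial_{ij}h_k=-A_ke_j\,u_{k,i}-A_kZ^\top P_ke_i\,h_{k,j},\qquad
\partial_{ij}\rho_k=V_ke_i\,h_{k,j}-ZA_ke_j\,u_{k,i}.\tag{5}$$

**Tameness.** The derivative $Dh_k$ has norm at most $C/\sqrt n$ and rank at most $p\le Cn$. Hence $h_k$ is tame.

Suppose that $f$ and $g$ are tame, with values in $\mathbb R^N$ and $\mathbb R^{p+2}$, and that $J\subseteq I_m$. By the product rule, the maps
$$fg^\top,\qquad P_JZg/\sqrt{n_m},\qquad Z^\top P_Jf/\sqrt{n_m}\tag{6}$$
are tame. For the last two we use $\|P_JZ\|\le C\sqrt{n_m}$, and that the linear maps $\Delta\mapsto P_J\Delta g$ and $\Delta\mapsto\Delta^\top P_Jf$ have bounded norm and rank at most $Cn_m$.

Fix $\epsilon\in[n^{-1/2},\frac12]$. Lemma 2 with $F=fg^\top$ shows that on $\mathcal E$, outside probability $2e^{-n\epsilon^2}$,
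$$f^\top Zg=\sum_{i,j}g_j\,\partial_{ij}f_i+\sum_{i,j}f_i\,\partial_{ij}g_j+O(\epsilon\sqrt n).\tag{7}$$

We also allow the index $0$. It stands for a deterministic vector $h_0$ with $|h_0|\le C$, for which we set $\rho_0=Zh_0$, $V_0=I$, and $A_0$, $P_0$, $u_0$ equal to zero. Then (5) holds for $k=0$ too.

**Lemma 4.** *Each of the following holds on $\mathcal E$ outside probability $2e^{-n\epsilon^2}$. For $k,l\in\{0,1,2\}$ and a fixed set $J\subseteq I_m$,*
$$\rho_k^\top P_J\big(\rho_l+(\operatorname{tr}A_l)u_l\big)=\operatorname{tr}(P_JV_k)\,\langle h_k,h_l\rangle+O(\epsilon n_m).\tag{I}$$
*For $k,l\in\{1,2\}$,*
$$\langle Z^\top u_k,Z^\top u_l\rangle=(n_k-d_k)\,\rho_k^\top u_l+(p-d_l)\,u_k^\top u_l+O(\epsilon n_kn_l).\tag{II}$$

*Proof.* Let $f=P_J\rho_k$. For any $g$, (5) gives
$$\sum_{i,j}g_j\,\partial_{ij}f_i=\operatorname{tr}(P_JV_k)\langle h_k,g\rangle-u_k^\top P_JZA_kg .$$
The last term is $O(|g|)$, because $|u_k|\,\|P_kZ\|\,\|A_k\|\le C$.

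For (I), take $g=h_l$. Then
$$\sum_{i,j}f_i\,\partial_{ij}g_j=-(\operatorname{tr}A_l)\,u_l^\top f-h_l^\top A_lZ^\top P_lP_JZh_k .$$
The last term is $O(1)$, because $\|A_l\|\,\|P_lZ\|^2\le C$. By (6), $f/\sqrt{n_m}$ and $g$ are tame, and (7) gives (I).

For (II), take $J=I_k$, so that $f=u_k$, and take $g=Z^\top u_l$. Then $\langle h_k,g\rangle=\rho_k^\top u_l$ and $|g|\le Cn_l$. By (5),
$$\partial_{ij}g=(I-Z^\top P_lZA_l)e_j\,u_{l,i}+Z^\top P_lV_le_i\,h_{l,j}.$$
Consequently
$$\sum_{i,j}f_i\,\partial_{ij}g_j=(p+2-d_l)\,u_l^\top u_k+u_l^\top P_lV_lu_k=(p-d_l)\,u_l^\top u_k+O(\sqrt{n_kn_l}).$$
By (6), $f/\sqrt{n_k}$ and $g/n_l$ are tame, and (7) gives (II). ∎

## 5. Proof of Theorem 1

Let $n^{-1/2}\le\epsilon\le c$. We use (I) only for the five sets
$$I_1,\quad I_2,\quad I_1\cap I_2,\quad I_1\setminus I_2,\quad I_2\setminus I_1,$$
and for $h_0$ equal to $(0,s_1)$, $(0,s_2)$, $e_{p+1}$ or $e_{p+2}$. By Proposition 3 and Lemma 4, with probability at least $1-Ce^{-n\epsilon^2}$ both fits are stable and all these instances of (I) and (II) hold. We work on this event, where the rest of the argument is algebra.

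**Step 1: the adjusted residuals.** We show that, for each of the five sets and each $m$ with $J\subseteq I_m$,
$$r_k^\top P_Jr_l=\#J\,\langle h_k,h_l\rangle+O(\epsilon n_m).\tag{8}$$

Put $\alpha_k=1+\operatorname{tr}A_k\in[1,C]$ and $R_k=\rho_k+(\operatorname{tr}A_k)u_k$. Thus $R_k$ equals $\alpha_k\rho_k$ on $I_k$ and $\rho_k$ elsewhere. Take $h_0=(0,s_k)$, so that $\langle h_0,h_k\rangle=S_{kk}\ge c$. For $J\subseteq I_k\cap I_m$, identity (I) with the index pairs $(0,k)$ and $(k,0)$ reads
$$\alpha_k\,\rho_0^\top P_J\rho_k=\#J\,S_{kk}+O(\epsilon n_m),\qquad
\rho_k^\top P_J\rho_0=\operatorname{tr}(P_JV_k)\,S_{kk}+O(\epsilon n_m).$$
Comparing the two gives
$$\alpha_k\operatorname{tr}(P_JV_k)=\#J+O(\epsilon n_m).\tag{9}$$
For $J=I_k$ and $m=k$, this says $\alpha_k(1-d_k/n_k)=1+O(\epsilon)$. Hence
$$n_k-d_k\ge cn_k,\qquad r_k-R_k=\Big(\frac{n_k}{n_k-d_k}-\alpha_k\Big)u_k=O(\epsilon)\,u_k .\tag{10}$$

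If $J\subseteq I_k$, multiply (I) by $\alpha_k$ and use (9). If $J$ is disjoint from $I_k$, use (I) as it stands, noting that $\operatorname{tr}(P_JV_k)=\#J$. In both cases
$$R_k^\top P_JR_l=\#J\,\langle h_k,h_l\rangle+O(\epsilon n_m).$$
Splitting $J$ into $J\cap I_k$ and $J\setminus I_k$ extends this to all five sets. Finally, $|P_Ju_k|$ and $|P_JR_k|$ are $O(\sqrt{n_m})$, so (10) lets us replace $R$ by $r$. This proves (8).

**Step 2: one inner product, computed twice.** Divide (II) by $(n_k-d_k)(n_l-d_l)$ and substitute $\rho_k=r_k-d_ka_k$:
$$\langle Z^\top a_k,Z^\top a_l\rangle=r_k^\top a_l+(p-d_k-d_l)\,a_k^\top a_l+O(\epsilon).$$
Now $a_k=P_kr_k/n_k$ and $|p-d_k-d_l|\le p\le Cn_k$. Applying (8) with $m=l$ to $J=I_l$ and to $J=I_k\cap I_l$ gives
$$\langle Z^\top a_k,Z^\top a_l\rangle=\chi_{kl}\langle h_k,h_l\rangle+O(\epsilon).\tag{11}$$

On the other hand, apply (I) with the index pair $(k,0)$, with $J=I_k$ and $m=k$, and with $h_0=e_{p+1}$ and $h_0=e_{p+2}$. This gives $|\Xi^\top a_k-s_k|=O(\epsilon)$. Separating the last two columns of $Z$ from the others, we get
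$$\langle Z^\top a_k,Z^\top a_l\rangle=a_k^\top X\Sigma^{-1}X^\top a_l+S_{kl}+O(\epsilon).\tag{12}$$

Since $|\chi_{kl}|\le C$, equation (8) with $J=I_m$ shows that the first term of $\hat S^{(m)}_{kl}$ in (1) equals $\chi_{kl}\langle h_k,h_l\rangle+O(\epsilon)$. Comparing (11) and (12) yields
$$\hat S^{(m)}_{kl}=S_{kl}+O(\epsilon).$$
As $S_{11}\ge c$ and $|S_{12}|\le C$, it follows that $\hat\beta_{\rm cad}=\beta+O(\epsilon)$.

Take $\epsilon=c't/\sqrt n$ with a small constant $c'$. If this is below $n^{-1/2}$, then $t\le1/c'$ and the theorem holds trivially after enlarging $C$. ∎

## 6. Proof of Proposition 3

Only one regression is involved. Drop the index $k$ and discard the rows outside $I_k$, so that now $n=n_k$ and $u=Zh$. Write $\xi=\Xi s$ for the noise, $\tau=|s|\in[c,C]$ for its standard deviation, and $v=\hat\theta-\theta$ for the estimation error.

Call an event *likely* if its probability is at least $1-Ce^{-cn}$. We may assume that $n$ is large. By Gordon's bounds,
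$$\mathcal E_0=\{\|Z\|\le C\sqrt n\}$$
is likely. On it, $\|X\|$ and $|\xi|$ are at most $C\sqrt n$.

Let $Z,Z'\in\mathcal E_0$, and use primes for quantities computed from $Z'$. Subtract the two conditions (4) and take the inner product with $\hat\theta-\hat\theta'$. Since $\langle q-q',\hat\theta-\hat\theta'\rangle\ge0$ and $h-h'=-B(\hat\theta-\hat\theta')$, we obtain
$$\begin{aligned}|X(\hat\theta-\hat\theta')|^2+\mu n|\hat\theta-\hat\theta'|^2&\le\langle(Z'^\top Z'-Z^\top Z)h',\,h-h'\rangle\\&\le C\sqrt n\,\|Z-Z'\|\,|h'|\,|h-h'|.\end{aligned}\tag{13}$$
This gives the following criterion.

$(\ast)$ *A fit is stable on any Borel subset of $\mathcal E_0$ on which $|h|\le C$ and $X^\top X+\mu nI\succeq cnI$.*

### Least squares and ridge

Here $\lambda=0$ and $b_0=0$. By A2, either $\mu\ge c$ or $n\ge(1+c)p$; indeed, $\lambda_k\ge c$ and $n\le2p$ together imply $\mu\ge c$. When $n\ge(1+c)p$, apply Gordon's lower bound to the whole sphere, for which $\omega\le\sqrt p$. In either case, the event $X^\top X+\mu nI\succeq cnI$ is likely.

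On its intersection with $\mathcal E_0$, the error
$$v=(X^\top X+\mu nI)^{-1}(X^\top\xi-\mu n\theta)$$
is bounded, because $\mu|\theta|\le C$. So $(\ast)$ applies.

### The Lasso

Now $\mu=0$, both $\lambda$ and $n/p$ lie in $[c,C]$, and $q=X^\top u/(\lambda\sqrt n)$.

**Step 1: the error is bounded.** Let $\mathcal V$ be the set of unit vectors of the form $\Sigma^{1/2}b$ with $\Phi(b)\le0$. In (2), take $\psi(g)$ to be a maximizer of $\langle g,\cdot\rangle$ over $\mathcal V$. This gives $\omega\le(1-c)\sqrt n$. By Gordon's bounds, there is a likely event $\mathcal E_1\subseteq\mathcal E_0$ on which
$$|Xb|\ge c\sqrt n\,|b|\quad\text{whenever }\Phi(b)\le0 .$$

By A2,
$$\|\theta+v\|_1-\|\theta\|_1\ge\|\bar\theta+v\|_1-\|\bar\theta\|_1-C\sqrt p\ge\Phi(v)-C\sqrt p .$$
Comparing the objective at $\hat\theta$ and at $\theta$ therefore gives, on $\mathcal E_1$,
$$\tfrac12|u|^2+\lambda\sqrt n\,\Phi(v)\le Cn .$$
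Thus $\Phi(v)\le C\sqrt n$. Since $\Phi(v)\ge-\sqrt p\,|v|$, also $|u|^2\le Cn(1+|v|)$.

Put $b=v-\max(\Phi(v),0)\,x/|x|^2$. Then $\Phi(b)\le0$, and $|b-v|\le C$ because $|x|^2\ge cn$. Since $Xv=\xi-u$,
$$|v|\le C+\frac{C|Xb|}{\sqrt n}\le C+\frac{C|u|}{\sqrt n}\le C\sqrt{1+|v|}.$$
Hence $|v|\le C$, $|h|\le C$ and $|u|\le C\sqrt n$ on $\mathcal E_1$.

**Step 2: for some constant $\nu>0$, the event $\#T\le(1-3\nu)n$ is likely.** Let $d=\operatorname{rank}X_T$. Almost surely every set of at most $n$ columns of $X$ is linearly independent, so $d=\min(\#T,n)$.

First fix $X$ and vary the noise. Subtracting the conditions (4) for two noise vectors gives $|u-u'|^2\le\langle u-u',\xi-\xi'\rangle$, so $u$ is $1$-Lipschitz in $\xi$. For a fixed sign pattern of $\hat\theta$, the vector $X_T^\top u$ is constant. Hence $u=\Pi\xi+\text{const}$ on that piece, where $\Pi$ is the orthogonal projection onto $\ker X_T^\top$ and has rank $n-d$.

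It follows that $u/\sqrt n$ is a tame function of $\xi/\tau$ on the set $\{|u|\le C\sqrt n\}$. By Lemma 2, on $\mathcal E_1$ and outside probability $2e^{-n\epsilon^2}$,
$$\xi^\top u=\tau^2(n-d)+O(\epsilon n).\tag{14}$$

Next let $\tilde\theta$ be the fit with the same $\lambda$, with $b_0=\theta$, and with a small constant $\mu\in(0,1)$ to be chosen. In this step, constants depend on $\mu$ only when they carry the subscript $\mu$. Subtracting the conditions (4) for $\hat\theta$ and $\tilde\theta$, and pairing with $v-\tilde v$, gives
$$|u-\tilde u|^2\le\mu n\,\langle\tilde v,v-\tilde v\rangle .$$
So on $\mathcal E_1$ we have $|\tilde v|\le|v|\le C$ and $|u-\tilde u|\le C\sqrt{\mu n}$.

By $(\ast)$, $\tilde\theta$ is stable on $\mathcal E_1$, with constants depending on $\mu$. Apply (I) to this single fit, with $J$ the set of all rows, pairing it first with itself and then with $h_0=(0,s)$. On $\mathcal E_1$, outside probability $4e^{-n\epsilon^2}$,
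$$(1+\operatorname{tr}\tilde A)\,|\tilde u|^2=(n-\tilde d)\,|\tilde h|^2+O_\mu(\epsilon n),\qquad
\xi^\top\tilde u=\tau^2(n-\tilde d)+O_\mu(\epsilon n).$$
The first identity gives $|\tilde u|^2\le C(n-\tilde d)+C_\mu\epsilon n$. The second, together with (14), gives $|d-\tilde d|\le(C\sqrt\mu+C_\mu\epsilon)n$.

Finally, $|q_j|=1$ on $T$, so $\#T\le|q|^2\le C|u|^2$. Combining these bounds,
$$d\le\#T\le C|u|^2\le C(n-d)+(C\sqrt\mu+C_\mu\epsilon)\,n .$$
Choose the constant $\mu$, and then the constant $\epsilon$, so that the last term is at most $n/2$. Then $d\le(1-3\nu)n$ for some constant $\nu>0$. In particular $d<n$, so $\#T=d$.

**Step 3: few coordinates are nearly active.** For $\eta\in(0,\frac12)$, call $j$ *nearly active* if $j\notin T$ and $|q_j|\ge1-\eta$. We show that, for a small constant $\eta$, it is likely that fewer than $\nu n$ coordinates are nearly active.

Let $\ell=\lceil\nu n\rceil$. For a set $L$ of $\ell$ columns, let $u^L$ be the residual of the Lasso with those columns deleted. Lasso residuals are unique, by strict convexity of the squared loss, and $u^L$ is a function of $(y,X_{L^c})$.

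Suppose that $\mathcal E_1$ holds and every $j\in L$ is nearly active. Then $\hat\theta_L=0$, so $u=u^L$ and $|\theta_L|\le|v|\le C$. Also $\ell/4\le|q|^2\le C|u|^2$. Thus
$$|u^L|^2\ge cn\qquad\text{and}\qquad\frac{X_L^\top u^L}{\lambda\sqrt n}\in\big([-1,-1+\eta]\cup[1-\eta,1]\big)^\ell.\tag{15}$$

Now fix $L$ with $|\theta_L|\le C$. Given $(y,X_{L^c})$, the rows of $X_L$ are independent Gaussian vectors with inverse covariance
$$(\Sigma^{-1})_{LL}+\theta_L\theta_L^\top/\tau^2\preceq CI .$$
When $|u^L|^2\ge cn$, the vector in (15) is therefore conditionally Gaussian with covariance at least $cI$, and its density is at most $C^\ell$. The set in (15) has volume $(2\eta)^\ell$. A union bound over $L$ gives probability at most $2^p(C\eta)^\ell$, which is at most $e^{-n}$ for small $\eta$.

**Step 4: sparse vectors.** It is likely that
$$|Xb|\ge c\sqrt n\,|b|\quad\text{for all $b$ with at most $(1-\nu)n$ nonzero entries.}\tag{16}$$
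This is a standard net argument. For $\zeta\in(0,1)$, the unit vectors of this kind have a $\zeta$-net of size at most $2^p(3/\zeta)^{(1-\nu)n}$. On $\mathcal E_0$, if one of them has $|Xb|\le\zeta\sqrt n$, then some net point has $|Xb|\le C\zeta\sqrt n$.

For a fixed unit vector $b$, the density of $Xb$ is at most $C^n$, so the latter event has probability at most $(C\zeta)^n$. The union bound is $C^n\zeta^{\nu n}$, which is at most $e^{-n}$ for a small constant $\zeta$.

**Step 5: stability.** Let $\mathcal E\subseteq\mathcal E_1$ be the likely event on which the conclusions of Steps 2–4 hold. On it, $|h|\le C$ by Step 1, and $H=X_T^\top X_T\succeq cnI$ by Step 2 and (16). Only the Lipschitz bound remains.

Let $Z,Z'\in\mathcal E$ and $\delta=\|Z-Z'\|/\sqrt n$. Note that $\delta\le C$. By (13), $|Z(h-h')|^2\le Cn\delta$. By (4),
$$\lambda\sqrt n\,(q-q')=B^\top\big[Z^\top Z(h-h')+(Z^\top Z-Z'^\top Z')h'\big],$$
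so $|q-q'|^2\le Cn\delta$.

Each $j\in T'\setminus T$ has $|q_j'|=1$. So either $j$ is nearly active for $Z$, or $|q_j-q_j'|\ge\eta$. Hence
$$\#(T\cup T')\le(1-3\nu)n+\nu n+Cn\delta/\eta^2 .$$
If $\delta$ is at most a small constant $\delta_0$, this is at most $(1-\nu)n$. Then (16) applies to $\hat\theta-\hat\theta'$, and (13) gives $|h-h'|\le C\delta$. If $\delta>\delta_0$, the same bound holds because $h$ and $h'$ are bounded.

This proves Proposition 3, and completes the proof of Theorem 1. ∎
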